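# The irreducible components of the character varieties of odd pretzel knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen showed that the irreducible SL₂(ℂ)-characters of an odd pretzel knot P(n₁,n₂,n₃) form a finite set, some conics, and one further curve given by explicit equations. For |nⱼ| ≥ 3 and arbitrary signs, we prove that this curve is irreducible if and only if n₁, n₂, n₃ are pairwise distinct. In that case we determine all irreducible components of the character variety and identify the canonical one.

## 1. Introduction

Let n₁, n₂, n₃ be odd integers with Nⱼ = |nⱼ| = 2Kⱼ+1 ≥ 3, and let εⱼ be the sign of nⱼ. Let X be the Zariski closure of the set of irreducible SL₂(ℂ)-characters of the pretzel knot P(n₁,n₂,n₃).

**Previous results.** Chen [1] wrote the set of irreducible characters as the union of a finite set, a union of conics 𝒳₂, and a curve 𝒳₃. He treated even pretzel knots similarly in [2]. These theorems give equations, but they do not decompose 𝒳₃ into irreducible components.

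Such decompositions are known for some families with one or two parameters:

- the (−2,3,n)-pretzel knots (Mattman [8], reproved by Tran [9]);
- the (−2,2m+1,2n)-pretzel links (Tran [10]);
- the double twist knots (Macasieb, Petersen and van Luijk [6]), which cover the excluded case |nⱼ| = 1.

I know of no earlier irreducibility theorem for the three-parameter family.

**Theorem 1.**

(a) *The curve 𝒳₃ is irreducible over ℂ if and only if n₁, n₂, n₃ are pairwise distinct.*

(b) *In that case X has exactly*
$$K_1K_2K_3+\nu+1$$
*irreducible components: the closure of 𝒳₃, K₁K₂K₃−ν smooth conics, and 2ν lines. Here ν = ν₃+ν₅, where, with g = gcd(n₁,n₂,n₃):*

- *ν₃ is g−3 if 3 divides all three nⱼ, is g−1 if 3 divides exactly two, and is 0 otherwise;*
- *ν₅ is twice the number of indices j such that 3 divides nⱼ and 5 divides the other two parameters.*

These knots are hyperbolic, so X has a *canonical component*, which contains a discrete faithful character.

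**Corollary 2.** *If the nⱼ are pairwise distinct, the canonical component is the closure of 𝒳₃. It is defined over ℚ and contains a real arc of irreducible SU(2)-characters.*

Chinburg, Reid and Stover [3] conjecture that such an arc exists for every hyperbolic knot. When two parameters coincide, I prove reducibility but do not count the components.

**Method.** The proof in [6] uses valuations to show that a plane model is smooth. We also use valuations, but do not prove smoothness. We show that a subcurve defined over ℚ cannot split certain families of points at infinity (§§3–4). We then connect these families by counting zeros and poles and by the residue theorem (§5).

## 2. The curve and its ideal points

### 2.1 Chen's equations

Define ω_k ∈ ℤ[s] by ω_k(v+v⁻¹) = (vᵏ−v⁻ᵏ)/(v−v⁻¹). For {j,k,l} = {1,2,3} put
$$\beta_j=\omega_{(n_j-1)/2}(s_j),\quad \gamma_j=\omega_{(n_j+1)/2}(s_j),\quad q_j=\gamma_j-\beta_j,\quad f_j=\frac{\gamma_j+\beta_j}{q_j},$$
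$$x_j=s_j-2,\qquad y_j=\tfrac12(x_k+x_l-x_j),\qquad e=y_1y_2+y_2y_3+y_3y_1,$$
$$\delta=4+s_1s_2s_3-s_1^2-s_2^2-s_3^2=4e+x_1x_2x_3 .$$
Thus xⱼ = y_k+y_l. The polynomial qⱼ is monic of degree Kⱼ, is coprime to γⱼ+βⱼ, and satisfies qⱼ(2) = 1. Its roots are the numbers −ζ−ζ⁻¹, where ζ ≠ 1 is an Nⱼ-th root of unity.

Let C ⊂ ℂ⁴ be the set of (s₁,s₂,s₃,h) satisfying
$$y_jq_j=h(\gamma_j+\beta_j),\qquad j=1,2,3,\tag{1}$$
and put κ = h²+e.

Chen uses five trace coordinates (t,s₁,s₂,s₃,τ). Here t is the trace of a meridian, and sⱼ = tr Yⱼ for certain elements with Y₁Y₂Y₃ = 1. Put τ′ = t(s₁+s₂+s₃+2)/2−τ. In this notation his result reads as follows.

**Theorem (Chen [1, §3]).** *The set of irreducible characters is the union of a finite set and*
$$\mathcal X_2=\{q_1=q_2=q_3=0,\ \tau'^2+et^2=\delta\},$$
$$\mathcal X_3=\{t\ne0,\ h=\tau'/t\neq0,\ (s,h)\in C,\ t^2\kappa=\delta\}.$$

The condition on 𝒳₂ proved in [1] is γⱼ = βⱼ, as stated here. The value sⱼ = −2, listed in the summary theorem of the arXiv version, does not satisfy it.

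The fibre h = 0 of C is finite. Indeed, there each j has qⱼ = 0 or yⱼ = 0, and y_k = y_l = 0 forces xⱼ = 0 and hence yⱼ = 0.

Off this fibre, qⱼ ≠ 0 and (1) says yⱼ = hfⱼ. The identities 4/qⱼ² = 4+xⱼ−xⱼfⱼ² and yⱼ²+e = x_kx_l then give
$$4h^2/q_j^2=\kappa(s_j+2)-\delta.\tag{2}$$

The projection of C to (s₁,s₂,s₃) is injective. To see this, note that if all γⱼ+βⱼ vanished, then all yⱼ and xⱼ would vanish, whereas γⱼ+βⱼ = nⱼ at sⱼ = 2. We may change the signs of all the nⱼ at once by replacing h with −h.

Put zⱼ = 1/sⱼ and
$$r_j=\omega_{K_j}(s_j)/\omega_{K_j+1}(s_j)\in z_j+z_j^3\mathbb Z[[z_j]].$$
Then fⱼ = εⱼ(1+rⱼ)/(1−rⱼ). For sⱼ = v+v⁻¹ with v → ∞, we have rⱼ = v⁻¹+O(v^{−Nⱼ}). If n₁ > 0, eliminating h = y₁/f₁ turns (1) into
$$\frac{\gamma_k}{\beta_k}=\frac{x_l+r_1(s_1-s_k)}{s_1-s_k+r_1x_l},\qquad\{k,l\}=\{2,3\}.\tag{3}$$

### 2.2 Ideal points

An *ideal point* is a place of an irreducible curve in C at which some sⱼ has a pole.

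**Lemma 3.** *Every ideal point belongs to one of the following families.*

- *Iⱼ: only sⱼ has a pole, and f_k = f_l = −εⱼ at the point.*
- *Jⱼ: only s_k and s_l have poles, ε_k = ε_l, h is finite, and qⱼ = 0 at the point.*
- *T: all three coordinates have poles.*

*Moreover, C has pure dimension one, and on each component at most one sⱼ is constant.*

*Proof.* If only s₁ has a pole, then f_k = f₁y_k/y₁ → −ε₁ for k = 2, 3.

Suppose exactly s₁ and s₂ have poles. We have x₃ = h(f₁+f₂) and x₂−x₁ = h(f₁−f₂). If ε₁ = ε₂, then h is finite while y₃ = x₁−hf₂ has a pole. Hence f₃ has a pole, and the point lies in J₃.

If ε₁ = −ε₂, use fⱼ = εⱼ(1+2/xⱼ+O(xⱼ⁻²)). Finiteness of x₃ forces x₂/x₁ → c with c ≠ 0, ∞. Then
$$x_3\to(c-1)^2/c,\qquad f_3\to\varepsilon_1(c+1)/(c-1).$$
For c = 1 this contradicts q₃(2) = 1. For c ≠ 1 it gives 4/q₃² → 0, which is impossible because s₃ is finite.

So the finite values taken by the sⱼ at ideal points form a finite set. On a component of dimension at least two, a generic level set of some sⱼ would contain a curve whose ideal points violate this. Since C is defined by three equations in ℂ⁴, it has pure dimension one.

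Finally, suppose s₂ and s₃ are constant on a component. Then f₂ = f₃ = −ε₁, so x₁ = −2ε₁h and x₁f₁ = ε₁(x₁−x₂−x₃). This is impossible, since x₁f₁ is not a polynomial in s₁. ∎

If all signs agree, the equations 1/xⱼ = h⁻¹/(f_k+f_l) and the implicit function theorem show that T is a single point. There h and all the sⱼ have simple poles.

Let ε₁ = ε₂ and N = min(N₁,N₂). Then f₁(s)−f₂(s) = O(s^{−N}) and f₂′(s) = O(s⁻²). Since s₂−s₁ = h(f₁(s₁)−f₂(s₂)), we get
$$s_1-s_2=O(s_1^{-N})\ \text{ on }J_3,\qquad s_1-s_2=O(s_1^{1-N})\ \text{ on }T\text{ if all signs agree}.\tag{4}$$
The same identity and Lemma 3 show that s₁−s₂ vanishes identically on no component when n₁ ≠ n₂.

### 2.3 Expansions at I₁

Assume n₁ > 0 and write
$$z=z_1,\quad s=s_2,\quad s'=s_3,\quad M=\tfrac12|n_2+1|,\quad M'=\tfrac12|n_3+1|,\quad\lambda=\varepsilon_2,\quad\lambda'=\varepsilon_3 .$$
For k = 2, the left side of (3) is ω_M/ω_{M−λ}. The right side is z(s′−1)+z²s(s′−2)+O(z³). Using ω_{M+1} = sω_M−ω_{M−1}, we can write (3) as two equations in ℤ[s,s′][[z]]:
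$$\begin{aligned}\omega_M(s)&=\lambda\,\omega_{M-1}(s)\,z\,\big(s'-1+zs\,\psi_\lambda(s')+O(z^2)\big),\\ \omega_{M'}(s')&=\lambda'\omega_{M'-1}(s')\,z\,\big(s-1+zs'\psi_{\lambda'}(s)+O(z^2)\big).\end{aligned}\tag{5}$$
Here ψ₊(s) = s−2 and ψ₋(s) = s²−s−1. Note that ψ₊(1) = ψ₋(1) = −1.

Let Θ and Θ′ be the sets of roots of ω_M and ω_{M′}. By the implicit function theorem, I₁ is the grid Θ×Θ′, and z is a local parameter at each of its points. The grid is empty if M or M′ equals 1.

Let η+wR+w̃R²+⋯ be the root of ω_M−Rω_{M−1} near η ∈ Θ. Then w = (4−η²)/(2M), and w̃ is odd in η. The branch through (η,η′) is s = η+s⁽¹⁾z+s⁽²⁾z²+⋯, where
$$s^{(1)}=\lambda w(\eta'-1),\qquad s^{(2)}=\lambda\lambda'ww'(\eta-1)+\lambda w\eta\,\psi_\lambda(\eta')+\tilde w(\eta'-1)^2 .\tag{6}$$
The formulas for s′ are symmetric.

Suppose M, M′ ≥ 2. The roots of ω_M−Rω_{M−1} have sum R and sum of squares R²+2(M−2). Hence Σw = 1 and Ση = Σηw = Σw̃ = 0. Write [zᵏ] for the coefficient of zᵏ. Summing (6) over I₁ gives
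$$[z]\sum s=-\lambda(M'-1)\neq0,\quad [z]\sum s^2=0,\quad [z^2]\sum s=-\lambda\lambda',\quad [z^2]\sum ss'=\lambda\lambda'.\tag{7}$$
Since δ = −z⁻²+ss′z⁻¹+4−s²−s′² and Σηη′s⁽¹⁾ = 0, it follows that
$$\sum_{I_1}\operatorname{Res}\delta\,ds_1=-\lambda\lambda',\qquad\sum_{I_1}\operatorname{Res}\delta\,ds_k=2\lambda\lambda'\quad(k=2,3).\tag{8}$$
These formulas apply to every Iⱼ after permuting indices and, if necessary, changing all signs.

## 3. Integrality

A *ℚ-subcurve* is a nonempty Galois-stable union of components of C. A family of ideal points is *indivisible* if every ℚ-subcurve contains all of it or none of it.

Consider equations F₁ = ⋯ = F_r = 0 in ℤ[u₁,…,u_r][[z]], where Fᵢ mod z is a monic separable polynomial in uᵢ. Each tuple of roots extends to a unique solution in power series in z. Call a set Ω of solutions *admissible* if it is the set of solutions killed by some H ∈ ℤ[u₁,…,u_r][[z]].

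Admissible sets are Galois-stable. In each application below, the solutions lying on a ℚ-subcurve Y form an admissible set. To obtain H, take a generic integer combination of generators of the ideal of Y in ℤ[s₁,s₂,s₃] and clear denominators.

**Lemma 4.** *If Ω is admissible, then so is its complement, and Σ_Ω G ∈ ℤ[[z]] for every G ∈ ℤ[u₁,…,u_r][[z]].*

*Proof.* Let n be the number of solutions, and let k be the fraction field of ℤ[[z]]. By z-adic completeness, the quotient ring A by (F₁,…,F_r) is generated by n elements as a ℤ[[z]]-module. So A⊗k is a product of fields, and the n solutions are all of its geometric points.

The zero set of H corresponds to some of these fields. Clearing the denominator of their idempotent shows that the complement is admissible. The sum Σ_Ω G lies in k and is integral over the integrally closed ring ℤ[[z]]. ∎

**Proposition 5.** *Each Jⱼ is indivisible.*

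*Proof.* Take j = 3 and n₁, n₂ > 0. Put z = z₁ and Δ = s₂−s₁. Equations (3) become
$$\Delta(1-r_1r_2)=x_3(r_1-r_2),\qquad q_3=\beta_3\,z\,(\Delta+x_3)(1+O(z))$$
in ℤ[Δ,s₃][[z]]. So J₃ has one point for each root ξ of q₃. There z is a local parameter, and
$$s_3=\xi-\frac{4-\xi^2}{n_3}\,z+O(z^2).\tag{9}$$
The numbers (4−ξ²)/N₃ are positive and sum to 1. By Lemma 4, their sum over an admissible set is an integer, so that set is empty or everything. ∎

For N₃ ≥ 5 we have Σξ = Σ(ξ³−3ξ) = 1. Thus (9) also gives
$$[z]\sum_{J_3}s_3\ne0,\qquad [z]\sum_{J_3}s_3^2=0\ \text{ if }N_3\ge5.\tag{10}$$

**Proposition 6.** *Let n₁, n₂ > 0 > n₃. Then s₃/(s₁s₂) = 1 at every point of T. If K₁ < K₂ and K₁ ≤ K₃, then T is indivisible.*

*Proof.* On T the function ρ = z₃/z₁ vanishes, because x₁/x₃ = (f₂+f₃)/(f₁+f₂) → 0. Equation (3) for k = 3 reads
$$x_2(1-r_1r_3)=(s_3-s_1)(r_1-r_3).\tag{11}$$
Equivalently,
$$\rho(1-2z_2)(1-r_1r_3)=z_2(1-\rho)(r_1-r_3)/z_1.$$
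Solving for ρ over ℤ gives z₃ = z₁z₂W, where W ∈ ℤ[[z₁,z₂]] has constant term 1. This proves the first claim.

By (2), the three points (sⱼ,qⱼ⁻²) are collinear. Hence
$$(1-z_1W)q_1^{-2}-(1-z_2W)q_2^{-2}=(z_2-z_1)Wq_3^{-2}.$$
We have qⱼ⁻² = zⱼ^{2Kⱼ}(1+2zⱼ+⋯) and K₃ ≥ K₁. Therefore
$$z_2^{2K_2}=z_1^{2K_1}U,\qquad U=1+z_1-z_2+(\text{terms of degree}\ge2)\in\mathbb Z[[z_1,z_2]].$$

Put m = 2gcd(K₁,K₂), a = 2K₂/m and b = 2K₁/m, so that a > b. Choose α, β ≥ 0 with aα−bβ = 1 and gcd(α,m) = 1. The substitution z₁ = zᵃϑ^β, z₂ = zᵇϑ^α is an invertible monomial change of variables. Every point of T is then one of the m solutions of
$$\vartheta^m=U=1-\vartheta^\alpha z^b+O(z^{b+1}).$$
Choose k > 0 with k ≡ −α mod m. On every solution, [zᵇ]ϑᵏ = −k/m. By Lemma 4, m divides the cardinality of every admissible set. ∎

## 4. The grid of ideal points

**Proposition 7.** *If M ≠ M′ and n₁ ∉ {n₂,n₃}, then I₁ is indivisible.*

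Assume M, M′ ≥ 2, and fix an admissible set Ω ⊂ Θ×Θ′ for (5). Rows are indexed by Θ and columns by Θ′. A *row count* or *column count* is the number of points of Ω in that row or column of a specified subgrid. A set is *monochromatic* if it lies in Ω or misses Ω. We must show that the whole grid is monochromatic.

### 4.1 Blocks at a prime

Write [v] = v+v⁻¹, so that Θ = {[v] : v^{2M} = 1, v ≠ ±1}. Let ζ_k denote a primitive k-th root of unity.

For each prime p, fix an embedding of the algebraic numbers in an algebraic closure of ℚ_p, with val(p) = 1. Let O be the ring of integers of a sufficiently large finite extension of ℚ_p, and let 𝔭 be its maximal ideal.

A *p-cluster* is a congruence class mod 𝔭 in Θ or Θ′. A *p-block* is a product D×D′ of p-clusters. Since
$$[v]-[\tilde v]=(v-\tilde v)\big(1-(v\tilde v)^{-1}\big),\tag{12}$$
the cluster of [v] is determined by the prime-to-p part u of v, up to inversion.

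Let pᵃ and p^{a′} be the exact powers of p dividing 2M and 2M′. The *size* of a set of roots is its cardinality, with the root 1 counted twice. There are three types of cluster.

| Type | Definition | Size |
|---|---|---|
| bad | congruent to 1 mod 𝔭 | pᵃ+1, or (3ᵃ+1)/2 if p = 3 |
| special | not bad, and u = ±1 | (pᵃ−1)/2, or 2^{a−1}−1 if p = 2 |
| ordinary | all others | pᵃ |

A bad cluster contains 1 = [ζ₆]. Call it *degenerate* if it equals {1}; this never happens for p = 2. Special clusters and nondegenerate bad clusters have size prime to p. The next three lemmas also hold with rows and columns exchanged.

**Lemma 8.** *Suppose D is not bad and D′ is not degenerate. In D×D′ all column counts are equal. All row counts are also equal, provided a point in column 1 is counted twice.*

*The same holds in the sub-block |η−η₀| < |π|, |η′−η₀′| < |π′|, for any η₀ ∈ D, η₀′ ∈ D′ and nonzero π, π′ ∈ O such that*
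$$\prod_{\eta\in D}\max(|\pi|,|\eta-\eta_0|)=\prod_{\eta'\in D'}\max(|\pi'|,|\eta'-\eta_0'|),\tag{13}$$
*with the root 1 counted twice. In particular, such a block or sub-block is monochromatic if its two sizes are coprime.*

*Proof.* Put σ = s−η₀ and σ′ = s′−η₀′, and work in O[[σ,σ′,z]]. The factors ω_{M−1}(s) and ω_{M′−1}(s′) are units, since they equal ±1 at grid points. So is s−1, since D is not bad.

The second equation of (5) can therefore be solved as z = (unit)·ω_{M′}(s′) in O[[σ,σ′]]. If D′ is bad, it has at least two roots, so z is s′−1 times a nonunit. Whether or not D′ is bad, the first equation becomes
$$F:=\omega_M(s)-(\text{unit})\cdot(s'-1)\,\omega_{M'}(s')=0 .$$

The ring O[[σ,σ′]] is a three-dimensional UFD. At each point of D×D′ we have ∂F/∂s ≠ 0. So exactly one irreducible factor of F vanishes there, and it occurs once.

This factor generates the kernel of evaluation along the formal branch through the point. Indeed, the kernel is a prime containing F. It is strictly contained in the non-maximal prime of the point, so it has height one.

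Let G be the product of the irreducible factors of F that divide the series H defining Ω. Then, within the block, G vanishes exactly on Ω, and F/G vanishes exactly off Ω.

For η ∈ D, the restriction of G to s = η divides (s′−1)ω_{M′}(s′). By Weierstrass preparation, the weighted count of row η is the order of this restriction mod 𝔭. That order does not depend on η. Columns are treated in the same way.

For a sub-block, substitute s = η₀+πσ and s′ = η₀′+π′σ′, and divide F, G and F/G by their contents. By (13), F takes the form (unit)·P(σ)−(unit)·P′(σ′). Here P and P′ are distinguished polynomials whose roots, with their weights, are the rows and columns of the sub-block. The same argument applies.

Finally, if the sizes are n and n′, then n·(row count) = n′·(column count). This gives the last claim. ∎

**Lemma 9.** *The block D×D′ is monochromatic in each of the following cases.*

(a) *D is ordinary, and D′ is special or nondegenerate bad.*

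(b) *D is special, and D′ is nondegenerate bad.*

(c) *Both are special, and a ≠ a′.*

(d) *p = 3, D = {1}, and D′ contains [ζ] with ζ of order 2ᵏ ≥ 4.*

*Proof.* In (a) the sizes are coprime.

We treat (b) and (c) together, assuming a < a′ in (c). Put φ = p^{a−1}(p−1) and φ′ = p^{a′−1}(p−1). Choose η₀ = [v] ∈ D such that the p-part of v has order pᵃ, and take val π = 2/φ.

By (12), |η−η₀| ≤ |π| on D. The inequality is strict for exactly p^{a−1} roots, or 2^{a−2} roots if p = 2. The left side of (13) therefore has valuation μ = 2|D|/φ. This number increases strictly with a and is less than p/(p−1).

Let n′ be the size of D′. Differences of elements of D′ have valuation at least c, where c = 2/φ′ if D′ is special or p = 3, and c = 1/φ′ otherwise. In both (b) and (c) we have n′c > μ.

Taking val π′ = μ/n′ now gives (13), and the sub-block contains every column. Its sizes are a power of p and n′, which are coprime. So an entire row of the block is monochromatic. By equality of row counts, the block is monochromatic.

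In (d), w = 3/(2M) is a 3-adic unit. The first equation of (5) gives s = 1+λw(s′−1)z+O(z²) in O[[σ′,z]]. The second becomes
$$\omega_{M'}(s')=\lambda'\omega_{M'-1}(s')\,z^2\big(\lambda w(s'-1)-s'+O(z)\big).$$
The residue of [ζ] is either 0 or outside 𝔽₃, so the last factor is a unit. Now repeat the proof of Lemma 8 with z in place of σ, using ∂F/∂s′ ≠ 0. The restriction of G to s′ = η′ is (unit)·z² if (1,η′) ∈ Ω, and a unit otherwise. Its order mod 𝔭 does not depend on η′. ∎

**Lemma 10.** *Suppose D and D′ are ordinary, and every row count in D×D′ is 1. Let ([v],[v′]) and ([vθ],[v′θ′]) be points of Ω in the block, where θ ≠ 1 and θ′ have p-power order. Then*
$$\frac{\theta'-1}{\theta-1}\equiv\lambda\lambda'\,\frac{M}{M'}\,\frac{\Phi(v')}{\Phi(v)}\pmod{\mathfrak p},\qquad \Phi(v)=\frac{v-v^{-1}}{v+v^{-1}-1}.$$

*Proof.* By Weierstrass preparation, G = 0 is the graph of a series in O[[σ]]. Its difference quotient between the two points is congruent to its derivative at the first point. By (6), this derivative is λ′w′(η−1)/(λw(η′−1)). Now substitute w = −(v−v⁻¹)²/(2M) and [vθ]−[v] = (θ−1)(v−v⁻¹θ⁻¹), together with their primed versions. ∎

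### 4.2 Proof of Proposition 7

Let m and m′ be the odd parts of M and M′. For ζ of 2-power order, define the *sheet* S_ζ = {[ζu] ∈ Θ : uᵐ = 1}. Define S′_ζ ⊂ Θ′ likewise.

Any two elements of a sheet are joined by a chain of p-clusters with p odd: change one prime component of u at a time, towards a fixed primitive m-th root. For odd p, bad clusters lie in the sheets with ζ = −1. So Lemma 8 gives:

> **(U)** In S_ζ×S′_{ζ′}, the column counts are equal if ζ ≠ −1, and the row counts are equal if ζ′ ≠ −1.

A degenerate cluster causes no difficulty here, since it has only one element.

**Step 1a. If M or M′ is even, we may assume that the row [i] misses Ω.** Here i = √−1.

Label the two factors so that M is even, and so that m ≤ m′ if both are even. If both are powers of 2, Lemma 9(c) proves the proposition. So assume m′ > 1.

Take a Galois automorphism that inverts the roots of unity of 2-power order and fixes those of odd order. It fixes S′₁ pointwise. On S_i it acts by [iu] ↦ [iu⁻¹], and its only fixed point is [i]. Thus a column count in S_i×S′₁ is odd exactly when that column meets Ω in row [i]. By (U), {[i]}×S′₁ is monochromatic.

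Replacing Ω by its complement if necessary, we may assume this set misses Ω. By Lemma 9(a),(b), every 2-block of type special × nonspecial then misses Ω. If M′ is odd, the step is complete.

Let M′ be even, and suppose ([i],[ζ′]) ∈ Ω with ζ′ of 2-power order. By (U), all row counts in S_i×S′_{ζ′} equal 1, and all column counts equal m/m′. Hence m = m′, so M and M′ have different 2-parts. By Lemma 9(c), the whole special × special 2-block lies in Ω.

Fix a prime p dividing m, and θ of order p. The special 2-block contains a point ([v],[v′]) with (v,v′) equal to (i,ζ₈) or (ζ₈,i). The p-block through this point has all row counts equal to 1. So it contains a point ([vθ],[v′θ′]) of Ω.

Apply a Galois automorphism that sends ζ₈ to −ζ₈ and fixes the roots of odd order. This gives the same configuration with −ζ₈ in place of ζ₈, and with the same θ and θ′. Lemma 10 yields Φ(ζ₈) ≡ Φ(−ζ₈) mod 𝔭. But their difference is ±2√−2, which is a unit. This contradiction completes the step.

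**Step 1b. If M and M′ are odd, we may assume that all rows in S₁ miss Ω.**

Label the factors so that M < M′. We first show that S₁×S′₁ is monochromatic. If M and M′ are powers of the same prime, this is Lemma 9(c).

Otherwise there are distinct primes p and ℓ such that p divides M, and ℓ divides M′ to a higher power than it divides M. Let B consist of the [u′] ∈ S′₁ with u′ of order prime to p.

Take the Galois automorphism that inverts the roots of unity of p-power order and fixes those of order prime to p. It fixes B pointwise. For an odd prime p′ ≠ p, it acts on the p′-cluster of [ζ_p] as an involution whose only fixed point is [ζ_p]. By Lemma 8 and the parity argument of Step 1a, {[ζ_p]}×B is monochromatic. We may assume it misses Ω.

By Lemma 9(a) at p, any point ([ζ_p],[v′]) of Ω in S₁×S′₁ has v′ of p-power order. The ℓ-block through such a point has all row counts equal to 1, and equal column counts. This is impossible, because it has more columns than rows. So row [ζ_p] misses Ω in S₁×S′₁. By (U), all of S₁×S′₁ misses Ω.

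Now suppose ([u],[−u′]) ∈ Ω with u and u′ of odd order. We claim that [u] = [u′]. The 2-block {[±u]}×{[±u′]} is not monochromatic. By Lemma 9(a), its clusters are both bad or both ordinary.

If both are bad, then [u] = [u′] = −1. If both are ordinary, Lemma 8 shows that the only other point of Ω in the block is ([−u],[u′]). Apply Lemma 10 with θ = θ′ = −1, using Φ(v) ≡ [v]/([v]−1) in characteristic 2. It gives [u] ≡ [u′], so [u] = [u′].

In particular, column [−ζ_{M′}] of S₁×S′₋₁ misses Ω. By (U), all of S₁×S′₋₁ misses Ω.

**Step 2. Ω ⊂ {±1}×{±1}.**

Call a row *clean* if it meets Ω at most in column 1. If a non-bad cluster D contains a clean row, then all its rows are clean. This follows from Lemma 8 for blocks with D′ non-bad, and from Lemma 9(a),(b) for blocks with D′ nondegenerate bad. For degenerate D′ there is nothing to check.

If M is even, start from [i]. Use the special 2-cluster, then the clusters at odd primes inside the sheets S_ζ with ζ ≠ ±1, and then the ordinary 2-clusters. If M is odd, start from S₁ and use the ordinary 2-clusters. In either case, every row η ≠ ±1 is clean, and every 2-cluster contains a clean row.

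So each point of Ω has η = ±1 or η′ = 1, and no 2-block is contained in Ω. At least one of the two 2-clusters of such a point is bad. By Lemma 9(a),(b), both are bad.

Suppose (η,η′) ∈ Ω with η′ ≠ ±1. Then η = ±1 and η′ = [ζζ₃], with ζ of order 2ᵏ ≥ 4. By Lemma 9(a) or (d), the 3-block through this point lies in Ω. But this block contains (η,[ζ]), and the 2-cluster of [ζ] is not bad. This is a contradiction. The case η ≠ ±1, η′ = 1 is symmetric.

**Step 3. The last four points.**

Suppose Ω ≠ ∅. Relabel so that M = 3k < M′ = 3k′. At the four remaining points, w = 1/(2k) and w′ = 1/(2k′). Let χ± be 1 if (1,±1) ∈ Ω, and 0 otherwise. We use Lemma 4 and (6) throughout.

Suppose first that Ω has c > 0 points in row −1. Then [z]Σ_Ω s′ = −λ′c/k′ is an integer, so c = k′ = 2 and k = 1. Since w̃′ is odd in η′,
$$[z^2]\sum_\Omega s'=\tfrac{\lambda'}4\big(-\lambda-\chi_++(1-\lambda)\chi_-\big).$$
Integrality forces λ = −1, χ₊ = 1 and χ₋ = 0.

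For M = 3 we have w̃ = η/8. The values of s⁽²⁾ at (−1,1), (−1,−1) and (1,1) are then λ′/4−1/2, λ′/4 and 1/2. Their sum λ′/2 is not an integer, a contradiction.

So Ω lies in row 1. If χ₋ = 1, then [z]Σ_Ω s = −λ/k forces k = 1. In all cases,
$$[z^2]\sum_\Omega s'=\lambda'w'\big(-\chi_++(1-\lambda)\chi_-\big).$$
This integer has absolute value at most 1/2, so it is zero. Hence Ω = {(1,−1)}, M = 3 and λ = 1. That is, n₂ = 5.

Replace r₁ in (3) by r\* = s₁/(s₁²−1). Direct substitution shows that the solution through (1,−1) then becomes exactly
$$s_2=1-\frac1{s_1-1},\qquad s_3=-1.\tag{14}$$
By hypothesis n₁ ≠ 5. The leading term of r₁−r\* is −z³ if n₁ = 3, and z⁵ if n₁ ≥ 7. Passing from r\* to r₁ changes both right sides of (3) by this same leading term. So on the actual branch, s₃+1 has leading coefficient ±w′, which is not an integer. This contradicts Lemma 4 and proves Proposition 7. ∎

**Remark.** The hypothesis on n₁ is needed. For P(5,5,n) with n ≡ −1 mod 6, the curve (14) is a component of C.

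## 5. Irreducibility of C

**Theorem 11.** *If the nⱼ are pairwise distinct, then C is irreducible over ℂ.*

*Proof.* The point s = (2,2,2), h = 0 is a rational point of C. It is smooth, because the Jacobian of (1) with respect to s is there the invertible matrix ∂y/∂x. The unique component through it is therefore a ℚ-subcurve.

Suppose C is reducible. Then it is the union of two ℚ-subcurves with no common component. Given any one indivisible family, we may choose a ℚ-subcurve Y that misses it. Up to symmetry there are four cases.

**Case 1: all nⱼ > 0, with K₁ < K₂ < K₃.**

All Iⱼ and Jⱼ are indivisible, with |Iⱼ| = K_kK_l and |Jⱼ| = Kⱼ. Choose a minimal ℚ-subcurve Y that misses I₁.

The poles of s₁−s₂ on Y are simple and lie in I₂∪J₁∪J₂. If J₃ ⊂ Y, comparing them with the zeros given by (4) yields
$$(2K_1+1)K_3\le K_1K_3+K_1+K_2,$$
which is false. So Y misses J₃. If J₂ ⊂ Y, the same count for s₁−s₃ yields (2K₁+1)K₂ ≤ K₁K₂+K₁, which is also false. Thus the only possible pole of s₁ on Y is the single point T.

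Suppose T is not on Y. Then s₁ is constant on each component of Y. But Y has an ideal point, so it contains one of I₂, I₃ or J₁. By (7) and (10), the sum of s₁ over that family is nonconstant, a contradiction.

So T is on Y. By minimality Y is irreducible, and s₁ has degree one on it. Each of I₂ and I₃ contains distinct points with the same value of s₁, so Y misses both. Then s₁−s₂ has at most K₁ poles on Y. By (4) it has a zero of order at least 2K₁ at T, a contradiction.

In the remaining cases, n₁, n₂ > 0 > n₃ and K₁ < K₂. The only J-family is J₃. The pairs (M,M′) for I₁, I₂ and I₃ are respectively
$$(K_2+1,K_3),\qquad(K_1+1,K_3),\qquad(K_1,K_2).$$

**Case 2: K₁ ≤ K₃.**

By Proposition 6 we may choose Y missing T. The families I₃ and J₃ are indivisible, and so is I_k for at least one k ∈ {1,2}. Fix such a k.

If I₃ is nonempty, then K₃ ≥ K₁ ≥ 2. The form s₃² ds_k has poles on Y only in I₃∪I_k∪J₃. By (7) and (10), its total residues on these three families are −2, 0 and 0. By the residue theorem, Y misses I₃.

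Hence s₃ has no pole on Y, and is constant on each component. By (7) and (10), Y then misses I_k and J₃. So s_k is constant on each component too, contradicting Lemma 3.

**Preparation for K₃ < K₁.**

Now all Iⱼ are indivisible. At a point of T, let s₁ and s₂ have poles of orders a and b. There s₃ ∼ s₁s₂ by Proposition 6, and 2h ∼ s₃ because x₃ = h(f₁+f₂). Eliminating κ from (2) for the indices j and 3 gives
$$\delta=(1+o(1))\,s_js_3^{1-2K_3}-(1+o(1))\,s_3^2s_j^{-2K_j},\qquad j=1,2.\tag{15}$$
Since K₁ ≥ 2 and K₂ ≥ 3, we have max(K₁a,K₂b) > a+b. So δ vanishes at every point of T.

We claim that **no component has all its ideal points in T**. On such a component δ would have a zero and no pole, so it would vanish identically. By (2), the three functions (sⱼ+2)qⱼ² would then coincide. Comparing their pole orders gives N₁a = N₂b = N₃(a+b). Hence N₁N₂ = N₃(N₁+N₂), which is impossible by parity.

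**Case 3: 2 ≤ K₃ < K₁.**

Here max(K₁a,K₂b) ≥ max(3a,4b) ≥ 12(a+b)/7. By (15), δ vanishes to order greater than a+b at each point of T. So δ ds₃ is regular on T.

Choose Y missing J₃. By (8), the total residues of δ ds₃ on I₁, I₂ and I₃ are −2, −2 and −1. By the residue theorem, Y misses all three families. This contradicts the claim.

**Case 4: 1 = K₃ < K₁.**

Here I₁ and I₂ are empty, and J₃ is a single point. Choose Y missing I₃. By the claim, Y is irreducible and contains J₃.

At J₃ put z = 1/s₁. Then s₂ = s₁+O(z⁵), r₁ = z+z³+O(z⁵) and r₃ = 1/s₃. Equation (11) gives
$$s_3=1+z-z^2+2z^3+O(z^4),\qquad\delta=-z^{-2}+z^{-1}+2+O(z^2).$$
Thus δ ds₁ and δ ds₂ have residue zero at J₃. Also δ has degree two on Y, so Y has at most two points in T.

The function s₁−s₂ has a zero of order at least 5 at J₃. So the numbers max(a,b) at the points of T on Y sum to at least 5. From here on we use only K₁, K₂ ≥ 2. By symmetry, we may assume that one of these points has a ≥ b and a ≥ 3.

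At this point, the first term of (15) for j = 2 has order a, which exceeds ord δ. Hence ord δ = 2K₂b−2(a+b). This number is even, so it equals 2. The point is therefore the only point of T on Y, and
$$a\ge5,\qquad a=(K_2-1)b-1 .$$

Since a ≥ b, we get K₂ ≥ 3 and a ≥ 2b−1. The second term of (15) for j = 1 then has order at least 2(a−b) ≥ a−1 ≥ 4. Hence δ ∼ 1/s₂, and δ ds₂ has residue −b ≠ 0 at this point. This contradicts the residue theorem on Y. ∎

## 6. Proofs of the main results

**Proof of Theorem 1(a).** By (2), κ and δ have no common zero where h ≠ 0. So 𝒳₃ is the unramified double cover t² = δ/κ of C∖{hκδ = 0}.

Two of the signs agree, say ε₁ = ε₂, so J₃ is nonempty. At a point of J₃, the functions h, y₁ and y₂ are finite, and x₃ ≠ 0. Hence κ ∼ x₃s₁ and δ ∼ x₃s₁². Thus δ/κ has a simple pole and is not a square. If the nⱼ are distinct, Theorem 11 now shows that 𝒳₃ is irreducible.

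For the converse, consider the point E ∈ C given by
$$h=0,\qquad s_2=2\cos(\pi/N_2),\qquad s_3=2\cos(\pi/N_3),\qquad x_1=x_2+x_3 .$$
At E we have −1 ≤ x₂, x₃ < 0, κ = x₂x₃ > 0 and δ = x₂x₃(4+x₁) > 0. Also s₁ ≠ s₂ there.

If n₁ = n₂, the equations in the proof of Proposition 5 give Δ = 0. So s₁ = s₂ on each component through J₃, and a component through E differs from these. Since κδ is not identically zero on either, 𝒳₃ is reducible. ∎

**Proof of Theorem 1(b).** By Thurston's theorem [5, Proposition 3.2.1], an irreducible character of a knot group whose peripheral image is noncentral lies on a component of positive dimension. Meridians are noncentral in every irreducible representation. So X has no isolated points, and X is the union of 𝒳₂ and the closure of 𝒳₃.

The set 𝒳₂ consists of K₁K₂K₃ disjoint plane curves τ′²+et² = δ, and it is disjoint from 𝒳₃. On each curve, sⱼ = −[uⱼ²] for an Nⱼ-th root of unity uⱼ ≠ 1, unique up to inversion.

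We have δ ≠ 0 there, since δ = 0 would give u₁²u₂^{±2}u₃^{±2} = −1. So each curve is a smooth conic if e ≠ 0, and two lines if e = 0. It remains to show that e = 0 for exactly ν triples.

Since xⱼ = −[uⱼ]², Heron's factorization shows that e = 0 exactly when [u₁]±[u₂]±[u₃] = 0 for some choice of signs. By the results of Mann [7] and Conway and Jones [4], a vanishing sum of six roots of unity consists of one of the following:

1. three rotated copies of {1,−1};
2. two rotated copies of {1,ζ₃,ζ₃²};
3. one rotated copy of {ζ₅,ζ₅²,ζ₅³,ζ₅⁴,−ζ₃,−ζ₃²}.

Among our six terms ±uⱼ^{±1}, an even number have odd order. This excludes type 1, and forces all signs to agree in type 2.

In type 2, neither coset contains 1, so the two cosets are distinct and mutually inverse. After inverting some of the uⱼ, we get (u₁,u₂,u₃) = (u,uζ₃,uζ₃²) for a unique u with u³ ≠ 1. There are g−3 such triples if 3 divides all the nⱼ. If 3 divides exactly two, the remaining uⱼ can be any nontrivial g-th root of unity, which gives g−1 triples. Otherwise there are none. The total is ν₃.

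In type 3, invariance under inversion forces the rotation to be ±1. So the uⱼ are ζ₃, ζ₅, ζ₅², up to order and inversion. This gives ν₅ triples. ∎

**Proof of Corollary 2.** On 𝒳₂ the image of Y₁ is noncentral of finite order. Knot groups are torsion-free, so no faithful character lies on 𝒳₂. By Theorem 1, the canonical component is the closure of 𝒳₃, which is defined over ℚ.

At the real point E, the differentials of the last two equations in (1) express ds₂ and ds₃ in terms of dh. The first gives q₁ dy₁ = (γ₁+β₁) dh, which is independent of them. So E is smooth, and C contains a real arc through E.

Near E we have |sⱼ| < 2, κ > 0 and δ > 0. The arc, with E removed, therefore lifts to real irreducible characters in 𝒳₃. Each is the character of a representation into SU(2) or SL₂(ℝ). In SL₂(ℝ), a commutator with an elliptic element has trace at least 2. Here Y₁ is elliptic and tr[Y₁,Y₂] = 2−δ < 2. So these are SU(2)-characters. ∎
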